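\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newtheorem{Theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{Lem}{Lemma}

\begin{document}
\title[Nearly homocyclic groups]{Nearly homocyclic groups with large Davenport constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the Davenport constant of $\Z_n^r\oplus\Z_{kn}$ exceeds its
classical lower bound whenever $n,k\geq 2$ are coprime and
$r\geq 6\log_2\min(n,k)+4$. If $k$ is not a prime power, the excess grows
linearly with $n$ in every large fixed rank. We deduce converses to the theorem
of Olson on $p$-groups and to the theorem of Gao, Geroldinger, Wang and Zeng on
homocyclic groups.
\end{abstract}
\maketitle

\section{Introduction and Notation}

The Davenport constant $D(G)$ of a finite abelian group $G$ is one more than the
greatest length of a zero-sum free sequence over $G$. If
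\[
G\cong\Z_{d_1}\oplus\dots\oplus\Z_{d_s},\qquad 1<d_1|d_2|\dots|d_s,
\]
then taking $d_i-1$ copies of a generator of each summand shows that
$D(G)\geq M(G):=1+\sum_i(d_i-1)$. We call $\delta(G)=D(G)-M(G)$ the excess of
$G$. It is an old problem to decide which groups have excess $0$.

Two general theorems give excess $0$ in every rank. Olson \cite{Olson} proved
that $\delta(G)=0$ for $p$-groups, and also for groups of rank at most $2$. Gao,
Geroldinger, Wang and Zeng \cite[Theorem~1.2]{GGWZ} proved that for every
$r\geq3$ we have $\delta(\Z_n^r)=0$ for all sufficiently large $n$, which
sharpens an asymptotic formula of Girard \cite{Girard}. One may ask how far
these theorems extend when the invariant factors grow in fixed proportions. For
$G$ as above and $n\geq 2$, put
\[
G_{n,r}=\Z_n^r\oplus\Z_{nd_1}\oplus\dots\oplus\Z_{nd_s}.
\]
Wang \cite{Wang} showed that $\delta(G_{n,r})\geq n\delta(G)$ for a suitable
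$r$, and that the excess is unbounded in every rank $\geq5$. This inequality
gives nothing if $\delta(G)=0$, for instance if $G$ is cyclic. We answer the
question for all $G$.

\begin{Theo}
\label{thm:shape}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item The group $G$ is trivial if and only if for every $r$ we have
$\delta(G_{n,r})=0$ for all sufficiently large $n$.
\item The group $G$ is a $p$-group, possibly trivial, if and only if for every
$r$ we have $\delta(G_{n,r})=0$ for infinitely many $n$. If $G$ is not a
$p$-group, then
\[
\lim_{r\to\infty}\ \liminf_{n\to\infty}\frac{\delta(G_{n,r})}{n}=\infty.
\]
\item Let $G$ be a non-trivial $p$-group, and let $n$ tend to infinity along
some sequence. If for every $r$ we eventually have $\delta(G_{n,r})=0$, then the
largest power of $p$ dividing $n$ tends to infinity. Conversely, if this power
tends to infinity, then $\delta(G_{n,r})=o(n)$ for every $r$.
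\end{enumerate}
\end{Theo}

The essential case is that of the groups $\Z_n^r\oplus\Z_{kn}$. This family
contains Baayen's example $\Z_2^4\oplus\Z_6$, the first known group of positive
excess (see \cite{Boas}), and the examples $\Z_n^3\oplus\Z_{2n}$, $n\geq3$ odd,
of Geroldinger and Schneider \cite{GS}. Mazur \cite{Mazur} showed for $n=2$ and
odd $k>1$ that the excess grows at least logarithmically with $r$. Liu
\cite{Liu} gave lower bounds for general $n$, and studied the case of a growing
elementary $2$-component more closely in \cite{Liu2}. As far as we know, for
$k>2$ all previous constructions in this family need a rank that grows with $n$.
Our bounds are uniform in $n$.

\begin{Theo}
\label{thm:bounds}
Let $n,k\geq2$ be integers, and put $H=\Z_n^r\oplus\Z_{kn}$.
\begin{enumerate}
\item If $(n,k)=1$, then
\[
\delta(H)\geq\min\left(k-1,\
\left\lfloor\frac{r}{6\log_2\min(n,k)+4}\right\rfloor\right).
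\]
\item Write $n=qm$ with $(m,k)=1$. If $e$ is an integer with $1\leq e\leq n$
and $r\geq(4\log_2k+2)^e$, then $\delta(H)\geq e-q$.
\item Suppose that $k$ has $\omega\geq2$ distinct prime divisors. If $h$ is an
integer with $2\leq h\leq n$ and $r\geq h^{\omega h}$, then
\[
\delta(H)\geq n\left(\frac{h^{\omega-1}}{2k}-k\right).
\]
In particular, $\delta(H)\gg_k n(\log r/\log\log r)^{\omega-1}$ for
$r\geq r_0(k)$ and $n\geq\log r$.
\end{enumerate}
\end{Theo}

By the first part there are groups of positive excess and of rank $O(\log y)$
whose order has no prime factor below $y$.

We work with sequences over $\Z_n^r$ carrying a weight function that takes few
values on the non-empty zero-sum subsequences. Bhowmik and Schlage-Puchta
\cite{BS} use such weight functions in their determination of
$D(\Z_3^2\oplus\Z_{3k})$, and Liu \cite{Liu} obtains lower bounds from sequences
all of whose zero-sum subsequences have the same length. Our sequences contain
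$n-1$ copies of each element of a basis. A selection of the other terms then
extends to a zero-sum in exactly one way, and the weight of this zero-sum is a
linear combination of the carries modulo $n$ in the $r$ coordinates. The task is
therefore to recognize the non-zero points of a long box by means of few
carries.

Put $c_n(z)=\lceil z/n\rceil$. A \emph{carry sum of size $r$} is a function
\[
F(x)=L_0(x)+\sum_{j=1}^r f_j\,c_n(L_j(x)),\qquad x\in\Z^u,
\]
where the $f_j$ are integers, possibly $0$, and the $L_j$ are homogeneous linear
forms with integer coefficients. Note that $F(0)=0$. A \emph{box} is a set
$\prod_{i=1}^u\{0,\ldots,b_i\}$, and its \emph{length} is $\sum_i b_i$. For
$1\leq w<k$, let $A_w(n,k,r)$ be the supremum of the lengths of all boxes for
which some carry sum of size $r$ is congruent to one of $1,\ldots,w$ modulo $k$
at every non-zero point of the box. For a function $\varphi$ on $\Z$ we write
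$\Delta_a\varphi(z)=\varphi(z+a)-\varphi(z)$.

In Section~2 we prove lower bounds for $A_w$. In Section~3 we turn them into
zero-sum free sequences and prove both theorems. We do not determine the exact
excess. In particular, we leave open whether $\delta(G_{n,r})$ is bounded in $n$
when $G$ is a $p$-group, and whether the term $o(n)$ in
Theorem~\ref{thm:shape}\,(3) can be replaced by $0$.

\section{Some lower bounds for $A_w$}

We shall prove three estimates, one for each part of Theorem~\ref{thm:bounds}.

\begin{prop}
\label{prop:A}
Let $n,k\geq2$.
\begin{enumerate}
\item If $(n,k)=1$ and $r\geq\lfloor6\log_2\min(n,k)\rfloor+4$, then
$A_1(n,k,r)\geq n+1$.
\item If $n=qm$ with $(m,k)=1$, $1\leq e\leq n$ and $r\geq(4\log_2k+2)^e$, then
$A_1(n,k,r)\geq n+e-q$.
\item If $k$ has $\omega$ distinct prime divisors, $2\leq h\leq n$ and
$r\geq h^{\omega h}$, then $A_{k-1}(n,k,r)\geq n\,(h^{\omega-1}/(2k)-1)$.
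\end{enumerate}
\end{prop}

The single carry $c_n(t)$ on $\{0,\ldots,n\}$ gives $A_1(n,k,1)\geq n$, and this
corresponds to the bound $D\geq M$. To go further we need to multiply variables.

\begin{Lem}
\label{Lem:product}
Let $S$ be a non-empty finite set, let $x_i\in\{0,1\}$ and $a_i\in\Z$ for
$i\in S$, and put $x_S=\prod_{i\in S}x_i$. For every function $\varphi$ on $\Z$
we have
\begin{equation}
\label{eq:diff}
x_S\cdot\Big(\prod_{i\in S}\Delta_{a_i}\Big)\varphi(z)
=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\,
\varphi\Big(z+\sum_{i\in T}a_ix_i\Big).
\end{equation}
Moreover,
\begin{equation}
\label{eq:max}
x_S=\sum_{\emptyset\neq T\subseteq S}(-1)^{|T|-1}\max_{i\in T}x_i.
\end{equation}
\end{Lem}
\begin{proof}
Since $\Delta_0=0$, we have $x_i\Delta_{a_i}=\Delta_{a_ix_i}$. Expanding the
product of these operators gives (\ref{eq:diff}). The second identity is the
inclusion-exclusion formula.
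\end{proof}

Thus a function can be multiplied by $j$ variables from $\{0,1\}$ once it has
been written as a combination of $j$-fold differences. The next two lemmas do
this for the function
\[
\chi_m=\Delta_1c_m,
\]
which equals $1$ on the multiples of $m$ and $0$ elsewhere.

\begin{Lem}
\label{Lem:chain}
For every $N\geq1$ there are $\ell\leq2\log_2N$ and integers $u_i,v_i,w_i$,
$1\leq i\leq\ell$, such that for all $a\in\Z$ we have
\[
\Delta_{Na}=N\Delta_a+\sum_{i=1}^{\ell}w_i\Delta_{u_ia}\Delta_{v_ia}.
\]
\end{Lem}
\begin{proof}
For $N=1$ take $\ell=0$. The identity
$\Delta_{b+b'}=\Delta_b+\Delta_{b'}+\Delta_b\Delta_{b'}$ gives
\[
\Delta_{2Na}=2\Delta_{Na}+\Delta_{Na}\Delta_{Na},\qquad
\Delta_{(N+1)a}=\Delta_{Na}+\Delta_a+\Delta_{Na}\Delta_a.
\]
So we can pass from $N$ to $2N$ or to $N+1$ with one further term. Following the
binary expansion, we reach $N$ from $1$ in at most $2\lfloor\log_2N\rfloor$ such
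steps.
\end{proof}

\begin{Lem}
\label{Lem:chi}
Let $m\geq1$ and $k\geq2$ be coprime.
\begin{enumerate}
\item For every $j\geq1$, the function $\chi_m$ is congruent modulo $k$ to a
constant plus an integer combination of at most $(2\log_2k)^{j-1}$ functions of
the form $\Delta_{a_1}\cdots\Delta_{a_j}c_m$.
\item For $j=2$, at most $2\log_2\min(m,k)$ such functions are needed.
\end{enumerate}
\end{Lem}
\begin{proof}
Given $b\in\Z$, choose $a$ with $ka\equiv b\pmod m$. Since
$c_m(z+m)=c_m(z)+1$, the functions $\Delta_bc_m$ and $\Delta_{ka}c_m$ differ by
an integer constant. Lemma~\ref{Lem:chain} with $N=k$ therefore gives
\begin{equation}
\label{eq:step}
\Delta_bc_m\equiv\mbox{const}+\sum_{i=1}^{\ell}w_i\Delta_{u_ia}\Delta_{v_ia}c_m
\pmod k,\qquad \ell\leq2\log_2k.
\end{equation}
Applying $j-1$ further difference operators to (\ref{eq:step}), we see that each
$j$-fold difference of $c_m$ is congruent to a constant plus a combination of at
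most $\ell$ differences of order $j+1$. Since $\chi_m=\Delta_1c_m$, the first
statement follows by induction on $j$.

For the second statement it remains to give a representation with at most
$2\log_2m$ terms. Apply Lemma~\ref{Lem:chain} with $N=m$ and $a=1$. As
$\Delta_mc_m=1$, we get
\[
m\chi_m=1-\sum_{i=1}^{\ell}w_i\Delta_{u_i}\Delta_{v_i}c_m,\qquad
\ell\leq2\log_2m,
\]
and we multiply by an inverse of $m$ modulo $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
(1) Consider the box $0\leq t\leq n-1$, $x,y\in\{0,1\}$, which has length $n+1$.
On this box $\chi_n(t)=1-c_n(t)$ is the indicator function of $t=0$, and
$c_n(t+x)=c_n(t)+x\chi_n(t)$. Hence the indicator function of the non-zero
points is
\begin{equation}
\label{eq:or2}
1-(1-x)(1-y)\chi_n(t)=c_n(t+x)+c_n(t+y)-c_n(t)-xy\chi_n(t).
\end{equation}
By Lemma~\ref{Lem:chi}\,(2), the function $xy\chi_n(t)$ is congruent modulo $k$
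to an integer combination of $xy$ and of $\ell\leq2\log_2\min(n,k)$ functions
$xy\Delta_a\Delta_bc_n(t)$. Since $n\geq2$, we have $xy=x+y-c_n(x+y)$, and by
(\ref{eq:diff}),
\[
xy\Delta_a\Delta_bc_n(t)=c_n(t+ax+by)-c_n(t+ax)-c_n(t+by)+c_n(t).
\]
So (\ref{eq:or2}) is congruent to a carry sum. It involves the carries of the
four forms $t$, $t+x$, $t+y$, $x+y$, and of at most $3\ell$ further forms. Its
size is thus at most $3\ell+4\leq r$.

(2) Consider the box $0\leq t\leq n-q$, $x_1,\ldots,x_e\in\{0,1\}$, which has
length $n+e-q$. Put $\tau=\lceil t/q\rceil$. Then $0\leq\tau\leq m-1$, and
$\tau=0$ if and only if $t=0$. For every integer $z$ we have
\begin{equation}
\label{eq:nest}
c_m(\tau+z)=c_n(t+qz).
\end{equation}
The indicator function of the non-zero points of the box is
\begin{equation}
\label{eq:ore}
1-\chi_m(\tau)\prod_{i=1}^e(1-x_i)
=c_n(t)-\sum_{\emptyset\neq S\subseteq\{1,\ldots,e\}}(-1)^{|S|}x_S\chi_m(\tau).
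\end{equation}
Put $\lambda=2\log_2k$, and apply Lemma~\ref{Lem:chi}\,(1) with $j=|S|$. Modulo
$k$, the function $x_S\chi_m(\tau)$ is a combination of $x_S$ and of at most
$\lambda^{|S|-1}$ functions $x_S\cdot(\prod_{i\in S}\Delta_{a_i})c_m(\tau)$. By
(\ref{eq:diff}) and (\ref{eq:nest}), each of the latter is a combination of the
$2^{|S|}$ carries $c_n(t+q\sum_{i\in T}a_ix_i)$, $T\subseteq S$. Since
$e\leq n$, we have $\max_{i\in T}x_i=c_n(\sum_{i\in T}x_i)$ for every non-empty
$T$, so by (\ref{eq:max}) all the $x_S$ are combinations of the same $2^e-1$
carries. Therefore (\ref{eq:ore}) is congruent to a carry sum of size at most
\[
1+\sum_{S\neq\emptyset}(2\lambda)^{|S|}+2^e-1
=(2\lambda+1)^e+2^e-1\leq(2\lambda+2)^e\leq r.
\]

(3) We use the polynomial of Barrington, Beigel and Rudich \cite{BBR}, whose
construction we recall. We may assume that $h^{\omega-1}>2k$, as otherwise there
is nothing to prove. Let $p_1,\ldots,p_\omega$ be the prime divisors of $k$, let
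$q_j$ be the largest power of $p_j$ not exceeding $h$, and put
$u=q_1\cdots q_\omega-1$. Then $h^\omega/k\leq u+1\leq h^\omega$. For
$z\in\{0,1\}^u$ write $|z|=\sum_i z_i$, and put
\[
P_j(z)=\sum_{\nu=1}^{q_j-1}(-1)^{\nu-1}\binom{|z|}{\nu},\qquad
P(z)=\sum_{j=1}^{\omega}\frac{k}{p_j}P_j(z).
\]
Since $\binom{|z|}{\nu}=\sum_{|S|=\nu}z_S$, the function $P$ is an integer
combination of monomials $z_S$ with $1\leq|S|<h$.

Let $z\neq0$. Then $P_j(z)=1-(-1)^{q_j-1}\binom{|z|-1}{q_j-1}$. By Lucas'
theorem this is $0$ modulo $p_j$ if $q_j$ divides $|z|$, and $1$ modulo $p_j$
otherwise. Since $0<|z|<q_1\cdots q_\omega$, the second case occurs for some
$j$. The elements $k/p_j$ of $\Z_k$ have distinct prime orders, and so
$P(z)\not\equiv0\pmod k$.

Now consider the box $\{0,\ldots,\lfloor n/h\rfloor\}^u$, and for a point $x$ of
it put $z_i=\min(x_i,1)$. If $1\leq|T|<h$, then $\sum_{i\in T}x_i\leq n$, and
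hence
\[
\max_{i\in T}z_i=c_n\Big(\sum_{i\in T}x_i\Big).
\]
By (\ref{eq:max}), the function $x\mapsto P(z)$ agrees on the box with a carry
sum. Its size is at most the number of these sets $T$, which is at most
$(u+1)^h\leq h^{\omega h}\leq r$. It is non-zero modulo $k$ for $x\neq0$.
Finally, as $n\geq h$, the length of the box is
\[
u\left\lfloor\frac nh\right\rfloor
\geq\left(\frac{h^\omega}{k}-1\right)\frac{n}{2h}
\geq n\left(\frac{h^{\omega-1}}{2k}-1\right).\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:shape} and \ref{thm:bounds}}

\begin{Lem}
\label{Lem:sequence}
For $n,k\geq2$ and $1\leq w<k$ we have
\[
\delta(\Z_n^r\oplus\Z_{kn})\geq A_w(n,k,r)-wn.
\]
\end{Lem}
\begin{proof}
Let $F=L_0+\sum_jf_jc_n(L_j)$ be a carry sum of size $r$ which is congruent to
one of $1,\ldots,w$ modulo $k$ at all non-zero points of
$\prod_{i=1}^u\{0,\ldots,b_i\}$. Write $L_j(x)=\sum_i l_{ji}x_i$. Let
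$e_1,\ldots,e_r,g$ generate the cyclic summands of $H=\Z_n^r\oplus\Z_{kn}$,
where $g$ has order $kn$, and put
\[
h_j=e_j+f_jg,\qquad v_i=nl_{0i}\,g+\sum_{j=1}^rl_{ji}h_j.
\]
Take $n-1$ copies of each $h_j$, $b_i$ copies of each $v_i$, and $(k-w)n-1$
copies of $g$. This sequence has length
\[
r(n-1)+\sum_ib_i+(k-w)n-1=M(H)-1+\sum_ib_i-wn,
\]
so it suffices to show that it is zero-sum free.

Select $a_j$ of the copies of $h_j$, $x_i$ of the copies of $v_i$, and $a$ of
the copies of $g$. Their sum is
\[
\sum_{j=1}^r\big(L_j(x)+a_j\big)h_j+\big(nL_0(x)+a\big)g.
\]
Suppose that it is $0$. The coefficient of $e_j$ shows that $n$ divides
$L_j(x)+a_j$. Since $0\leq a_j<n$, this means that
$L_j(x)+a_j=n\,c_n(L_j(x))$. As $nh_j=nf_jg$, the sum equals $(nF(x)+a)g$.

If $x\neq0$, then $nF(x)+a$ is congruent modulo $kn$ to an integer between $n$
and $wn+(k-w)n-1=kn-1$, so the sum is not $0$. Hence $x=0$. It follows that all
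$a_j$ vanish, and that $ag=0$, which forces $a=0$. The selection is thus empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
(1) Let $w$ be the minimum in the statement; we may assume that $w\geq1$. Put
$R=\lfloor6\log_2\min(n,k)\rfloor+4$, so that $wR\leq r$. Take $w$ copies of the
carry sum of size $R$ given by Proposition~\ref{prop:A}\,(1), in disjoint sets
of variables, and add them. At a point of the product of the $w$ boxes, this sum
is congruent modulo $k$ to the number of non-zero components. Hence
$A_w(n,k,r)\geq w(n+1)$, and Lemma~\ref{Lem:sequence} gives $\delta(H)\geq w$.

(2) Combine Proposition~\ref{prop:A}\,(2) with Lemma~\ref{Lem:sequence} for
$w=1$.

(3) The first bound follows from Proposition~\ref{prop:A}\,(3) and
Lemma~\ref{Lem:sequence} for $w=k-1$. For the second take
$h=\lfloor\log r/(\omega\log\log r)\rfloor$. For large $r$ we then have
$2\leq h\leq\log r\leq n$ and $h^{\omega h}\leq r$.
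\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Suppose that $G$ is non-trivial, and put $k=d_s$. A zero-sum free sequence over
the summand $\Z_n^r\oplus\Z_{kn}$ of $G_{n,r}$ remains zero-sum free when we
append $nd_i-1$ copies of a generator of $\Z_{nd_i}$ for each $i<s$. Therefore
\begin{equation}
\label{eq:reduce}
\delta(G_{n,r})\geq\delta(\Z_n^r\oplus\Z_{kn}).
\end{equation}

(1) For trivial $G$ we have $G_{n,r}=\Z_n^r$, and the excess vanishes for large
$n$ by \cite{GGWZ} if $r\geq3$, and by \cite{Olson} if $r\leq2$. For non-trivial
$G$ fix $r\geq6\log_2k+4$. By (\ref{eq:reduce}) and
Theorem~\ref{thm:bounds}\,(1), we have $\delta(G_{n,r})\geq1$ for every $n\geq2$
coprime to $k$.

(2) If $G$ is a $p$-group and $n$ is a power of $p$, then $G_{n,r}$ is a
$p$-group, and its excess vanishes by Olson's theorem. If $G$ is not a
$p$-group, then $k$ has at least two prime divisors, and the limit follows from
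(\ref{eq:reduce}) and Theorem~\ref{thm:bounds}\,(3). In particular, for each
large $r$ the excess then vanishes for at most finitely many $n$.

(3) Write $n=qm$, where $q$ is a power of $p$ and $p\nmid m$. Suppose that
$q\leq q_0$ for infinitely many $n$ in the sequence. Put $e=q_0+1$ and fix
$r\geq(4\log_2k+2)^e$. By (\ref{eq:reduce}) and Theorem~\ref{thm:bounds}\,(2),
we have $\delta(G_{n,r})\geq1$ for all these $n$ with $n\geq e$. This proves the
first statement.

For the converse we use the argument of Girard \cite{Girard}. By a theorem of
Alon and Dubiner \cite{AD} there is an integer $C$, depending only on $r+s$,
such that every sequence of $Cm$ elements of $\Z_m^{r+s}$ has a zero-sum
subsequence of length $m$. The subgroup $K=mG_{n,r}$ is a $p$-group isomorphic
to $G_{q,r}$, and the quotient is $\Z_m^{r+s}$. From $m(D(K)-1)+Cm$ elements of
$G_{n,r}$ we can therefore remove successively $D(K)$ subsequences of length $m$
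whose sums lie in $K$, and some non-empty union of these has sum $0$. By Olson's
theorem,
\[
D(G_{n,r})\leq m(M(K)-1)+Cm\leq M(G_{n,r})+Cm.
\]
Hence $\delta(G_{n,r})\leq Cn/q$, which is $o(n)$ if $q\to\infty$.
\end{proof}

\end{document}
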